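# The sharp threshold for block-avoiding point sequencings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequencing of the points of a design is $\ell$-good if no $\ell$ consecutive points contain a block. We prove that every partial Steiner triple system of order $n$ has an $\ell$-good sequencing with $\ell=(1-o(1))\sqrt{n\log n}$, and that the constant $1$ is best possible. More generally, we determine the asymptotically optimal $\ell$ for partial and for complete $t$-$(n,k,\lambda)$ designs, for all fixed $k>t\ge2$ and $\lambda\geq 1$. For cyclic sequencings we determine it up to a factor $k^{1/(k-1)}\le\sqrt3$.

## 1. Introduction

Fix integers $k>t\ge2$ and $\lambda\ge1$. A *partial $(n,k,t)_\lambda$-system* is a collection of $k$-subsets (*blocks*) of a set of $n$ *points* such that every $t$-set of points lies in at most $\lambda$ blocks. It is *complete* if every $t$-set lies in exactly $\lambda$ blocks. A complete system can exist only if $n$ is *admissible*, meaning that $\binom{k-i}{t-i}$ divides $\lambda\binom{n-i}{t-i}$ for $0\le i<t$. Steiner triple systems are the case $(k,t,\lambda)=(3,2,1)$.

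A *sequencing* is a linear ordering of all the points. It is *$\ell$-good* if no segment of at most $\ell$ consecutive points contains a block. It is *cyclically $\ell$-good* if this also holds for segments that wrap around. Logarithms are natural.

### Previous results

For Steiner triple systems, Stinson and Veitch [13] found $\ell$-good sequencings with $\ell$ of order $n^{1/6}$. Blackburn and Etzion [2] showed that $n\ge\ell^4/2+O(\ell^3)$ suffices, and obtained $\ell=\Omega(n^{1/(2t)})$ for general designs.

The best previous bounds are due to Horsley and Ó Catháin [7]. They proved that every partial $(n,k,t)_\lambda$-system has a cyclically $\ell$-good sequencing with $\ell=\Omega(n^{1/t})$. For partial Steiner triple systems their bound is $\ell=\lfloor0.0908\sqrt n\rfloor$. They suspected that the general bound is far from optimal when $k\ge t+2$.

The upper bounds recorded in [7] come from systems with small independence number. They are $O((n\log n)^{1/t})$ when $k=t+1$, by Kostochka, Mubayi and Verstraëte [10], and $(1+o(1))\sqrt{3n\log n}$ for Steiner triple systems, by Eustis and Verstraëte [4].

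### New results

Every point lies in at most $D=\lambda\binom{n-1}{t-1}\big/\binom{k-1}{t-1}$ blocks. Put
$$
\ell_*=n\left(\frac{\log D}{(k-1)D}\right)^{1/(k-1)}\sim\left(\frac{(t-1)\,(k-2)!}{\lambda\,(k-t)!}\;n^{k-t}\log n\right)^{1/(k-1)}.
$$

**Theorem 1.** *Fix $k>t\ge2$, $\lambda\ge1$ and $\varepsilon>0$. For all sufficiently large $n$:*

*(a) Every partial $(n,k,t)_\lambda$-system has an $\ell$-good sequencing for every $\ell\le(1-\varepsilon)\ell_*$.*

*(b) Every partial $(n,k,t)_\lambda$-system has a cyclically $\ell$-good sequencing for every $\ell\le(1-\varepsilon)k^{-1/(k-1)}\ell_*$.*

*(c) Some partial $(n,k,t)_\lambda$-system without repeated blocks has no $\ell$-good sequencing for any $\ell\ge(1+\varepsilon)\ell_*$. If $n$ is admissible, this system can be taken to be complete.*

Parts (a) and (b) improve [7] by a factor of order $(\log n)^{1/t}$ when $k=t+1$, and by a power of $n$ when $k\ge t+2$. The threshold is $(1+o(1))\sqrt{n\log n}$ for Steiner triple systems and $(1+o(1))(4n\log n)^{1/3}$ for Steiner quadruple systems. In the formulation of [2], the least $f(\ell)$ such that every partial Steiner triple system of order at least $f(\ell)$ has an $\ell$-good sequencing is
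$$
f(\ell)=(1+o(1))\frac{\ell^2}{2\log\ell}.
$$

The underlying triples of a partial directed or Mendelsohn triple system form a partial $(n,3,2)_2$-system, so (a) and (b) apply to those systems too. We do not determine the optimal constant in the cyclic case.

Schillewaert and Verstraëte [12] recently proved that every Steiner triple system has a block-free set of size $(1-o(1))\sqrt{n\log n}$, as part of a general theorem on sparse hypergraphs. Theorem 1(a) orders the whole point set so that every segment of this asymptotic length is block-free.

### Method

Heuristically, with $p=\ell/n$, a point is compatible with the preceding $\ell-1$ points with probability about $\exp(-Dp^{k-1})$. A left-to-right random process should succeed while this is much larger than $p$. Conversely, there are about $(1/p)^n$ essentially different sequencings, and each is good for a random design with probability about $\exp(-nDp^{k-1})$. Both calculations give the threshold $Dp^{k-1}=\log(1/p)$.

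Our process uses martingale weights. This idea goes back to Johansson [9]. Our sequential form follows Martinsson [11]; see also Dhawan [3] for hypergraphs. We show that the joint moments of the weights are essentially at most those of independent variables. Upper tails then follow from high moments, in the style of [8]. To use every point, we gradually raise the selection rate of the unused points. A small number of spare copies of points keeps the end of the sequence dense.

## 2. Tools

An event holds *with very high probability* (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$. All such bounds below are uniform, so we may intersect polynomially many of these events.

We use Freedman's inequality [5]. Let $Y_0,\dots,Y_N$ be a martingale with increments at most $B$ in absolute value, and let $\mathcal V$ be the sum of their conditional variances. Then
$$
\mathbb P(|Y_N-Y_0|\ge a,\ \mathcal V\le v)\le2\exp\left(-\frac{a^2}{2(v+Ba)}\right).\tag{1}
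$$
If instead the increments have predictable bounds $B_s$, then by stopping, (1) holds with the condition $\max_sB_s\le B$ added to the event.

Suppose that $F$ is a function of independent Bernoulli$(\rho)$ variables, and that changing the $j$th variable changes $F$ by at most $c_j\le B$. The $j$th increment of the Doob martingale has absolute value at most $c_j$ and conditional variance at most $\rho c_j^2$. Hence
$$
\mathbb P(|F-\mathbb EF|\ge a)\le2\exp\left(-\frac{a^2}{2B(\rho\sum_jc_j+a)}\right).\tag{2}
$$

For part (c) only, we use the following case of a theorem of Glock, Kühn, Lo and Osthus [6, Theorem 1.1], which extends Keevash's existence theorem for designs.

**Theorem A.** *Given $k>t\ge 2$, $\lambda\ge1$ and $d\in(0,1]$, there are $H\in\mathbb N$ and $\gamma>0$ such that the following holds for large $n$. Let $G$ be a $t$-uniform hypergraph on $n$ vertices satisfying both conditions below.*

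- *For any $r\le H$ distinct $(t-1)$-sets $S_1,\dots,S_r$, the number of vertices $x$ with $S_i\cup\{x\}\in G$ for all $i$ is $(1\pm\gamma)d^rn$.*
- *For $0\le i<t$ and every $i$-set $I$, $\binom{k-i}{t-i}$ divides $\lambda\deg_G(I)$.*

*Then some family of distinct $k$-vertex cliques of $G$ covers each edge of $G$ exactly $\lambda$ times.*

## 3. The random process

Sections 3–5 prove (a) and (b) together. Fix $0<\varepsilon<1/2$ and a partial $(n,k,t)_\lambda$-system with $n$ large. Let $c=1$ in the linear case (a), and $c=k$ in the cyclic case (b). Set
$$
M=\lceil2/\varepsilon\rceil,\quad p=(1-\varepsilon)c^{-1/(k-1)}\frac{\ell_*}n,\quad\sigma=\frac pM,\quad\kappa=\sigma\log^2n,\quad\mu=cDp^{k-1},
$$
$$
\eta=\frac{\varepsilon}{10k},\quad\theta=n^{-\eta},\quad\rho=n^{-2\eta},\quad\delta=\frac1{\log^2n},\quad m=\lceil\log^4n\rceil .
$$
Each of $p,\sigma,\kappa$ is $n^{-(t-1)/(k-1)+o(1)}$, and $\mu\le(1-\varepsilon)\log D/(k-1)$. Therefore
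$$
\mu=O(\log n),\qquad\kappa\le\kappa e^{\mu}\le n^{-10\eta},\qquad n\sigma\ge n^{1/k}.\tag{3}
$$

### Slots and items

Starting from $r_1=1$, define
$$
h_i=\min\{\sigma/r_i,\ \kappa\},\qquad r_{i+1}=r_ie^{-h_i}.
$$
Let $T_0$ be the first index with $r_{T_0+1}\le n^{-2}$, and let $T=T_0+M$. We have $\sigma\le h_i\le\kappa$ and
$$
2\log n\le h_1+\dots+h_{T_0}\le2\log n+\kappa .
$$
In particular $T\to\infty$ and $T\sigma=O(\log n)$.

Put $\beta_i=\sigma-h_ir_i\ge0$ for $i\le T_0$, and $\beta_i=\sigma$ for $T_0<i\le T$. If $\beta_i\ne0$, then $h_i=\kappa$ or $i>T_0$. Thus
$$
\sum_{i\le T}\beta_i\le\sigma\left(\frac{2\log n}{\kappa}+1+M\right)=O(1/\log n).\tag{4}
$$

We call $1,\dots,T$ *slots*. For each point $v$ and slot $i$ we create the following *items*, each having point $v$ and slot $i$:

- a *main* item $y$ with $h(y)=h_i$ and $r(y)=r_i$, provided that $i\le T_0$;
- a *spare* item $y$ with $h(y)=\beta_i$ and $r(y)=1$.

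The *mass* of $y$ is $\pi(y)=h(y)r(y)$. The items with a given point and slot have total mass exactly $\sigma$. For a set $S$ of items write $\pi(S)=\prod_{y\in S}\pi(y)$.

Let $X_i$ be the set of items in slot $i$. Identify the items with $1,\dots,N$ in nondecreasing order of slot. Note that $N\le n^2$. In both the linear and the cyclic case, the *distance* between two items is the distance between their slots in the cycle $\mathbb Z_T$.

A *window* is a set of $M$ consecutive slots; it may wrap around only in the cyclic case. An *edge* is a set of $k$ items whose points form a block and whose slots lie in one window. Since the last $M$ slots contain no main items, the following holds in both cases.

**(E)** If the last item of an edge is a main item in slot $i$, then all items of that edge have slots in $[i-M+1,i]$.

Let $\mathcal L(y)=\{E\setminus\{y\}:E\text{ is an edge containing }y\}$. Let $\mathcal L^-(y)$ consist of those $R\in\mathcal L(y)$ with $\max R<y$.

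**Lemma 2.** *For every item $y$:*

*(i) $\sum_{R\in\mathcal L(y)}\pi(R)\le k\mu$ and $\sum_{R\in\mathcal L^-(y)}\pi(R)\le\mu$.*

*(ii) If $|S|\le3km$, then the sum of $\pi(R\setminus S)$ over all $R\in\mathcal L(y)$ with $R\cap S\ne\emptyset$ and $R\not\subseteq S$ is at most $n^{-1/k}$.*

*Proof.* (i) At most $D$ blocks contain the point of $y$. For each, there are at most $kM^{k-1}$ ways to assign slots to the other points: choose which of the $k$ points comes first in the window, and then the offsets of the rest from it. So the first sum is at most $kD(M\sigma)^{k-1}=kDp^{k-1}$. This is at most $k\mu$, and equals $\mu$ in the cyclic case. In the linear case each item of a set in $\mathcal L^-(y)$ has at most $M$ possible slots, so the second sum is at most $Dp^{k-1}=\mu$.

(ii) There are $n^{o(1)}$ choices of $R\cap S$. Fix one, of size $j-1$, where $2\le j\le k-1$. Together with $y$ it determines $j$ points of the block. Its contribution is therefore at most $O(n^{\max(t-j,0)})(2p)^{k-j}$. Up to $o(1)$, the exponent of $n$ here is
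$$
-\frac{(j-1)(k-t)}{k-1}\quad(j\le t),\qquad-\frac{(k-j)(t-1)}{k-1}\quad(j\ge t).
$$
Both are at most $-1/(k-1)$. ∎

### Initial weights

Call distinct points $u,v$ *twins* if there are more than $\theta D$ sets $Q$ of size $k-1$ for which $Q\cup\{u\}$ and $Q\cup\{v\}$ are both blocks. (Such pairs are excluded by hypothesis in [1, 12], but they can occur here when $\lambda>1$.) Each $(k-1)$-set lies in at most $\lambda$ blocks, so each point has at most $\lambda/\theta$ twins.

Two distinct items *clash* if their distance is at most $4M$ and their points are equal or twins. Each item clashes with $O(n^\eta)$ others.

*Mark* each item independently with probability $\rho$. An item is *active* if it is marked and no item clashing with it is marked. Set $w_0(y)=h(y)/\rho$ if $y$ is active, and $w_0(y)=0$ otherwise.

**Lemma 3.** *W.v.h.p. the following hold.*

*(i) For every point $v$ and every $i\le T_0$, the sum of $w_0(y)$ over the main items of $v$ in slots $1,\dots,i$ is within $\delta/2$ of $h_1+\dots+h_i$.*

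*(ii) For every slot $i$, $\sum_{y\in X_i}r(y)w_0(y)\ge(1-\delta)n\sigma$.*

*Proof.* Each sum has the form $F=\rho^{-1}\sum_y\alpha(y)\mathbf 1[y\text{ active}]$ with $0\le\alpha(y)\le\kappa$. Write $A=\sum_y\alpha(y)$. Then $\mathbb EF=(1-O(n^{-\eta}))A$.

The mark of $x$ affects only $x$ and the items clashing with it. So (2) applies with $B=O(n^{3\eta}\kappa)=O(n^{-7\eta})$ and $\rho\sum_xc_x=O(n^\eta A)$. In (i) we have $A=O(\log n)$ and take $a=\delta/4$. In (ii) we have $A=n\sigma$ and take $a=\delta n\sigma/2$. ∎

### Selecting items

At step $x=1,\dots,N$ we *select* item $x$ with a probability $q_x$, defined below, that is determined by the past. Let $\xi_x$ be the indicator of selection. Let $\mathcal F_s$ be generated by the marks and $\xi_1,\dots,\xi_s$. Put
$$
Z_x=\frac{1-\xi_x}{1-q_x},\qquad\text{so that}\qquad\mathbb E[Z_x\mid\mathcal F_{x-1}]=1.
$$

For items $x<y$ we use three relations.

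- Write $x\to y$ if some edge has $x,y$ as its last two items and has all its other items selected.
- Write $x\prec y$ if $x$ and $y$ are main items with the same point.
- Write $x\Rightarrow y$ if $x\to y$ or $x\prec y$.

The first two relations are mutually exclusive, and all three are determined before step $x$. Define
$$
w_s(y)=w_0(y)\prod_{x\le s,\ x\to y}Z_x,\qquad U_s(y)=r(y)\prod_{x\le s,\ x\prec y}Z_x,\qquad W_s(y)=w_s(y)U_s(y).
$$
These are martingales in $s$, and they are constant for $s\ge y-1$. We write $w(y),U(y),W(y)$ for their final values.

We take $q_x=w(x)$, unless some $x'\prec x$ has been selected or the process has halted, in which case $q_x=0$. The process *halts* after the first step $s$ at which one of the following conditions fails.

**(C1)** For every item $y$, $\ \sum_{x\le s,\ x\to y}q_x\le\mu+1$.

**(C2)** For all distinct non-clashing items $y,z$, $\ \sum_{x\le s,\ x\to y,\ x\to z}q_x\le\sqrt\theta$.

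**(C3)** For every main item $y\le s$, with slot $i$ say, $\ \big|w(y)+\sum_{x\prec y}w(x)-(h_1+\dots+h_i)\big|\le\delta$.

Let $\tau$ be this step, with $\tau=\infty$ if there is none. For $x>\tau$ we have $q_x=\xi_x=0$ and $Z_x=1$, so all variables are defined up to time $N$. The next lemma shows in particular that the $q_x$ are probabilities.

**Lemma 4.** *The following always hold.*

*(i) Each of $q_x$, $w_s(y)$ and $W_s(y)$ is at most $\theta$, and $U_s(y)\le e^{2\delta}$.*

*(ii) $q_y\le e^\delta W(y)$. If $\tau=\infty$, then also $q_y\ge e^{-2\delta}W(y)$.*

*(iii) No edge has all its items selected, and each point has at most one selected main item.*

*Proof.* (i) Suppose inductively that $q_x\le\theta$ for $x\le s$. Then $Z_x\le\exp(q_x/(1-\theta))$ for these $x$. The sum in (C1) is at most $\mu+1+\theta$, since it can exceed its bound only through step $\tau$. By (3),
$$
w_s(y)\le\frac\kappa\rho\exp\left(\frac{\mu+2}{1-\theta}\right)=O(n^{-8\eta})\le\theta/2.
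$$
Hence $q_{s+1}\le\theta$, completing the induction.

For a spare item, $U_s(y)=1$. For a main item $y$ in slot $i$, (C3) gives $\sum_{x\prec y}q_x\le h_1+\dots+h_{i-1}+\delta+\theta$. Since $r_i=\exp(-h_1-\dots-h_{i-1})$, we get $U_s(y)\le\exp(\delta+O(\theta\log n))\le e^{2\delta}$. Thus $W_s(y)\le\theta$.

(ii) If $y>\tau$, then $q_y=0$. If some $x\prec y$ is selected, then $q_y=W(y)=0$. In the remaining case $q_y=w(y)$, and $Z_x\ge e^{q_x}=e^{w(x)}$ for every $x\prec y$. Condition (C3) at time $y-1$ gives $U(y)\ge e^{-\delta}$. Together with (i), this proves both bounds.

(iii) If all items of an edge before its last item $y$ are selected, then $w(y)=0$. The second assertion is built into the definition of $q_x$. ∎

## 4. Moment bounds

Call a set $S$ of items *tame* if $|S|\le2km$ and any two main items of $S$ with the same point are at distance at most $4M$.

**Lemma 5.** *Let $0\le s\le N$. Let $S$ be tame, and partition it as $S_1\cup S_2$ with $S_1\subseteq\{1,\dots,s\}$. Then*
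$$
\mathbb E\Big[\prod_{y\in S_1}\xi_y\prod_{y\in S_2}W_s(y)\Big]\le2e^{\delta|S|}\pi(S).
$$

*Proof.* The product vanishes unless every item of $S$ is active, which has probability at most $\rho^{|S|}$. Condition on marks for which this happens. No two items of $S$ then clash. By tameness, the main items of $S$ have distinct points.

For $0\le x\le s$, put $S(x)=\{y\in S_1:y\le x\}$ and
$$
P_x=\prod_{y\in S(x)}e^{-\delta}\xi_y\prod_{y\in S\setminus S(x)}W_x(y).
$$
Thus $P_0=\pi(S)\rho^{-|S|}$. Let $j_x$ be the number of $y\in S$ with $x\Rightarrow y$. It is determined before step $x$.

If $x\notin S_1$, then $P_x=P_{x-1}Z_x^{j_x}$. The multiplier is $1$ when $j_x=0$. When $j_x\ge1$, its conditional mean is
$$
(1-q_x)^{1-j_x}\le\exp\left(2q_x\binom{j_x}2\right).
$$

If $x\in S_1$, let $P'$ be the product of the factors of $P_{x-1}$ other than $W(x)$. Then $P_x=e^{-\delta}\xi_xZ_x^{j_x}P'\le e^{-\delta}\xi_xP'$. By Lemma 4(ii), its conditional mean is at most $W(x)P'=P_{x-1}$.

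It follows that $P_x\exp\big(-2\sum_{x'\le x}q_{x'}\binom{j_{x'}}2\big)$ is a supermartingale.

Now fix distinct $y,z\in S$. No $x$ satisfies both $x\prec y$ and $x\prec z$. At most $2M$ items $x$ satisfy $x\prec y$ and $x\to z$, because such an $x$ has a prescribed point and is at distance less than $M$ from $z$. The same holds with $y$ and $z$ exchanged. Using (C2), and allowing for step $\tau$, we get
$$
\sum_{x\Rightarrow y,\ x\Rightarrow z}q_x\le\sqrt\theta+\theta+4M\theta\le2\sqrt\theta.
$$
Summing over pairs gives $2\sum_xq_x\binom{j_x}2\le2|S|^2\sqrt\theta\le\log2$. So the conditional mean of $P_s$ is at most $2P_0$. Averaging over the marks proves the lemma. ∎

**Lemma 6.** *Let $0\le s\le N$. Let $(R_a,z_a)_{a\in A}$ be a fixed finite family, where $R_a$ is a set of at most $2k$ items, $z_a\in R_a$, and $R_a\setminus\{z_a\}\subseteq\{1,\dots,s\}$. Suppose that any two items of $\bigcup_aR_a$ are at distance at most $4M$. Suppose also that $b>0$ and*
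$$
f(S):=\sum_{a:\,R_a\not\subseteq S}\pi(R_a\setminus S)+\theta\,|\{a:R_a\subseteq S\}|\le b
$$
*whenever $|S|\le2km$. Then w.v.h.p.*
$$
Y:=\sum_{a\in A}W_s(z_a)\prod_{y\in R_a\setminus\{z_a\}}\xi_y\le e^{3k\delta}b.
$$

*Proof.* Expand $Y^m$ as a sum over $(a_1,\dots,a_m)$. For one term, put $S_0=\emptyset$ and $S_j=R_{a_1}\cup\dots\cup R_{a_j}$.

Keep the factor belonging to the first occurrence of each item. Bound each later occurrence by $1$ if it is a factor $\xi_y$, and by $\theta$ if it is a factor $W_s(y)$. Every $j$ with $R_{a_j}\subseteq S_{j-1}$ then supplies a factor $\theta$. The set $S_m$ is tame, so Lemma 5 bounds the expectation of the term by
$$
2e^{2km\delta}\prod_{j:\,R_{a_j}\not\subseteq S_{j-1}}\pi(R_{a_j}\setminus S_{j-1})\prod_{j:\,R_{a_j}\subseteq S_{j-1}}\theta .
$$
Summing over $a_m$, then $a_{m-1}$, and so on, gives $\mathbb EY^m\le2(e^{2k\delta}b)^m$. By Markov's inequality the failure probability is at most $2e^{-k\delta m}\le2e^{-\log^2n}$. ∎

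**Lemma 7.** *W.v.h.p. $\tau=\infty$, and for every item $x$ and every slot $i$,*
$$
\sum_{y:\,x\to y}W_{x-1}(y)\le\log^2n,\qquad\sum_{y\in X_i}q_y\le2n\sigma.\tag{5}
$$

*Proof.* The sums in (C1) and (C2) are nondecreasing in $s$, so it suffices to bound them at $s=N$.

*Condition (C1).* Apply Lemma 6 with $s=N$ to the pairs $(R,\max R)$ with $R\in\mathcal L^-(y)$. By Lemma 4(ii), $\sum_{x\to y}q_x\le e^\delta Y$. By Lemma 2,
$$
f(S)\le\mu+n^{-1/k}+\theta|S|^{k-1}=\mu+o(1).
$$
As $\delta\mu=o(1)$, w.v.h.p. $\sum_{x\to y}q_x\le\mu+o(1)$.

*The bounds (5).* For the first, take $s=x-1$ and the pairs $(R,\max R)$ for which $R\in\mathcal L(x)$ has exactly one item greater than $x$. The sum in question is at most $Y$, and $f(S)\le k\mu+o(1)=O(\log n)$.

For the second, take $s=N$ and the pairs $(\{y\},y)$ with $y\in X_i$. The sum is at most $e^\delta Y$, and $f(S)\le n\sigma+o(1)$.

*Condition (C2).* Fix distinct non-clashing $y,z$. Take $s=N$ and the family $(R\cup R',\max R)$, indexed by the pairs
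$$
(R,R')\in\mathcal L^-(y)\times\mathcal L^-(z)\quad\text{with}\quad\max R=\max R'.
$$
The sum in (C2) is at most $e^\delta Y$. We may assume that the family is nonempty. Then $y$ and $z$ are at distance less than $2M$. Hence the distance hypothesis of Lemma 6 holds, and the points of $y$ and $z$ are distinct and are not twins. We bound $f(S)$ in four cases.

1. Suppose $R\cup R'\subseteq S$. There are $n^{o(1)}$ such pairs, contributing at most $\theta n^{o(1)}$.

2. Suppose $R'\not\subseteq S\cup R$. The term is $\pi(R\setminus S)\,\pi(R'\setminus(S\cup R))$. Since $R'$ meets $R$, Lemma 2(ii) bounds the sum of the second factor, for fixed $R$, by $n^{-1/k}$. Also $\sum_R\pi(R\setminus S)\le k\mu+1+|S|^{k-1}\le n^{o(1)}$. The contribution is at most $n^{-1/k+o(1)}$. The case $R\not\subseteq S\cup R'$ is symmetric.

In all remaining cases $R\setminus S=R'\setminus S\ne\emptyset$.

3. Suppose $R$ meets $S$. Each $R$ allows at most $n^{o(1)}$ choices of $R'$. By Lemma 2(ii) the contribution is at most $n^{-1/k+o(1)}$.

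4. Suppose $R\cap S=\emptyset$. Then $R=R'$. Since the points of $y$ and $z$ are not twins, there are at most $\theta D$ choices for the set of points of $R$. The contribution is at most $\theta D(2p)^{k-1}=O(\theta\log n)$.

Thus $f(S)\le\theta n^{o(1)}$, and (C2) holds w.v.h.p.

*Condition (C3).* Condition on marks satisfying Lemma 3(i). Fix a point, let $y_1<y_2<\cdots$ be its active main items, and put $y_0=0$. Its inactive items have $w=w_0=0$.

The slots of $y_1,y_2,\dots$ differ by more than $4M$. By (E), $w_{y_{j-1}}(y_j)=w_0(y_j)$, and so
$$
\mathbb E[w(y_j)\mid\mathcal F_{y_{j-1}}]=w_0(y_j).
$$
The martingale differences $w(y_j)-w_0(y_j)$ have absolute value at most $\theta$ and conditional variance at most $\theta w_0(y_j)$. These variances sum to $O(\theta\log n)$. By (1), w.v.h.p. every partial sum has absolute value at most $\delta/2$. With Lemma 3(i), this gives (C3). ∎

## 5. Proof of Theorem 1(a) and (b)

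Call a selected item *spoiled* if some other selected item is spare and has the same point.

**Lemma 8.** *With probability $1-o(1)$ all of the following hold.*

*(i) Every point has a selected main item.*

*(ii) Every slot contains at least $(1-O(\delta))n\sigma$ selected items.*

*(iii) Every slot contains at most $2n\sigma/\sqrt{\log n}$ spoiled items.*

*Proof.* (i) For a point $v$, the product of $Z_x$ over the main items of $v$ has mean $1$. If $\tau=\infty$ and none of these items is selected, then by (C3) the product is at least
$$
\exp(h_1+\dots+h_{T_0}-\delta)\ge e^{-\delta}n^2.
$$
By Markov's inequality this has probability $O(n^{-2})$. Take a union bound over $v$ and apply Lemma 7.

(ii) Fix a slot $i$ and consider the martingale $\Phi_s=\sum_{y\in X_i}W_s(y)$. By Lemma 3(ii), w.v.h.p. $\Phi_0\ge(1-\delta)n\sigma$. Its increments are
$$
\Phi_x-\Phi_{x-1}=(Z_x-1)J_x,\qquad J_x=\sum_{y\in X_i:\ x\Rightarrow y}W_{x-1}(y).
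$$
Here $J_x$ is predictable. The increment has absolute value at most $J_x$ and conditional variance at most $2q_xJ_x^2$.

Suppose (5) holds. At most one $y\in X_i$ has $x\prec y$, so $J_x\le\log^2n+\theta$ for every $x$. If $x$ is at distance at least $M$ from slot $i$, then this item $y$ is the only possible contributor to $J_x$. In that case (E) gives $w_{x-1}(y)=w_0(y)$, so $J_x\le2\kappa/\rho$. Splitting the items $x$ into those at distance less than $M$ and the rest, we obtain
$$
\sum_x2q_xJ_x^2=O(n\sigma\log^4n)+O(Tn\sigma\cdot\kappa^2\rho^{-2})=O(n\sigma\log^4n).
$$
The last step uses $T\kappa=O(\log^3n)$ and $\kappa\rho^{-2}\le n^{-6\eta}$.

By (1) and (3), w.v.h.p. $\Phi_N\ge(1-2\delta)n\sigma$. Lemmas 4(ii) and 7 now give, w.v.h.p.,
$$
(1-O(\delta))n\sigma\le\sum_{y\in X_i}q_y\le2n\sigma.
$$
Applying (1) to the martingale differences $\xi_y-q_y$, for $y\in X_i$, with $a=\delta n\sigma$ proves (ii).

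(iii) Let $K$ be the number of points having a spoiled item in slot $i$. Such a point has a selected item in slot $i$ and a different selected spare item. For $m$ distinct points, these witnesses form a tame set of $2m$ items, since it has at most one main item per point. By Lemma 5 and (4),
$$
\mathbb E[K(K-1)\cdots(K-m+1)]\le2\Big(e^{2\delta}n\sigma\sum_j\beta_j\Big)^m=\big(O(n\sigma/\log n)\big)^m.
$$
Since $m=o(n\sigma/\sqrt{\log n})$, Markov's inequality gives $K\le n\sigma/\sqrt{\log n}$ w.v.h.p. Each point has at most two items in slot $i$, so (iii) follows. ∎

Fix an outcome as in Lemma 8. For each point keep exactly one selected item: a spare one if possible, and otherwise its unique selected main item. Every unspoiled selected item is kept.

Let $V_i$ be the set of points whose kept item lies in slot $i$. Then $V_1,\dots,V_T$ partition the points, and $|V_i|\ge(1-o(1))n\sigma$ uniformly in $i$. By Lemma 4(iii), the union of the classes in any window contains no block.

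List $V_1,\dots,V_T$ in order, ordering each class arbitrarily. A segment containing a block (a cyclic segment, in the cyclic case) is not confined to one window. It therefore contains $M-1$ whole classes, and its length is at least
$$
(M-1)(1-o(1))n\sigma>(1-2/M)np\ge(1-\varepsilon)^2c^{-1/(k-1)}\ell_*.
$$
Since $\varepsilon$ was arbitrary, (a) and (b) follow. ∎

## 6. Proof of Theorem 1(c)

The notation of Sections 3–5 is no longer in use. Assume $\varepsilon<1/2$. Put $\ell=\lceil(1+\varepsilon)\ell_*\rceil$, $p=\ell/n$ and $d=\varepsilon/2$. Since $\log(1/p)\sim\log D/(k-1)$ and $k\ge3$, for large $n$ we have
$$
Dp^{k-1}\ge(1+2\varepsilon)\log(1/p).\tag{6}
$$

Every large $g\equiv t-1\pmod{k!}$ is admissible. So by Theorem A we can fix a constant $g>k$ and a complete $(g,k,t)_\lambda$-system $\mathcal D$ on $\{1,\dots,g\}$ without repeated blocks. Put $Q=\binom gt$. Then $\mathcal D$ has $b=\lambda Q/\binom kt$ blocks.

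A *placement* is an injection from $\{1,\dots,g\}$ into our $n$ points. Its *shadow* is the set of the $Q$ $t$-subsets of its image. We shall pack copies of $\mathcal D$ by the standard random greedy algorithm.

### Patterns

Let $a=\lceil\ell/\log n\rceil$. Cut a sequencing into consecutive *cells* of $a$ points, the last possibly shorter. Call the resulting ordered partition its *pattern*. The number of patterns is at most
$$
\lceil n/a\rceil^n=\exp\big((1+o(1))\,n\log(1/p)\big).\tag{7}
$$

Given a pattern $P$, call a $k$-set *close* if it lies in $\lfloor\ell/a\rfloor$ consecutive cells. In any sequencing with pattern $P$, every close set lies in a segment of length $\ell$. Conversely, every $k$-set in a segment of length $\ell-2a$ is close. So there are $(1+o(1))n\ell^{k-1}/(k-1)!$ close sets.

Call a placement *$P$-bad* if it maps some block of $\mathcal D$ to a close set. Only $O(p^kn^g)$ placements map two distinct blocks to close sets. Hence the number of $P$-bad placements is
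$$
(1+o(1))\,bk\,p^{k-1}n^g.\tag{8}
$$
A given $t$-set lies in the shadows of $O(pn^{g-t})$ of them. Indeed, the close block has a point outside that $t$-set, and this point has $O(\ell)$ possibilities once all the others are placed.

### The packing process

Let $G_0$ be the complete $t$-uniform hypergraph on the points. Given $G_j$, call a placement *available* if its shadow lies in $G_j$. Choose an available placement uniformly at random, and delete its shadow to obtain $G_{j+1}$. The density of $G_j$ is $d_j=1-jQ/\binom nt$. We aim to perform $J=\lfloor(1-d)\binom nt/Q\rfloor$ steps, so $d_j\ge d$ throughout.

We track three kinds of *test family*. Each is a multiset $\mathcal A$ whose members are sets of $r$ edges of $G_0$, where $r=O(1)$. Let $L$ be the largest number of members that contain any one edge.

1. For each $t$-set $e$, take the shadows of all placements whose shadow contains $e$, with $e$ removed. Here $r=Q-1$ and $|\mathcal A|/L=\Omega(n)$. The size $K=\Theta(n^{g-t})$ of this family does not depend on $e$.

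2. For distinct $(t-1)$-sets $S_1,\dots,S_r$, take the sets $\{S_1\cup\{x\},\dots,S_r\cup\{x\}\}$ for $x\notin\bigcup_iS_i$. Here $1\le r\le H$, with $H$ from Theorem A. Again $|\mathcal A|/L=\Omega(n)$.

3. For each pattern $P$, take the shadows of the $P$-bad placements. Here $r=Q$ and $|\mathcal A|/L=\Omega(n^tp^{k-2})=\Omega(n/p)$.

Let $X_j(\mathcal A)$ count the members of $\mathcal A$ contained in $G_j$, and put
$$
Y_j(\mathcal A)=\frac{X_j(\mathcal A)}{d_j^{\,r}|\mathcal A|},\qquad\zeta_j=\max_{\mathcal A}|Y_j(\mathcal A)-1|.
$$
Stop at time $J$, or at the first $j$ with $\zeta_j>1/\sqrt{\log n}$, whichever is earlier.

**Lemma 9.** *With probability $1-o(1)$, the process performs $J$ steps and $\zeta_J=O(1/\log n)$.*

*Proof.* Suppose the process has not stopped at time $j$. By the families of the first kind, each edge of $G_j$ lies in the shadows of $(1\pm\zeta_j)Kd_j^{Q-1}$ available placements. The number of available placements is therefore
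$$
(1\pm\zeta_j)Kd_j^{Q-1}|G_j|/Q=(1+o(1))\,d_j^Qn^g.\tag{9}
$$
So a given edge of $G_j$ is deleted next with probability $(1+O(\zeta_j))Q/|G_j|$. Two given edges are both deleted with probability $O(n^{-t-1})$. Consequently a surviving member of a test family is destroyed with probability
$$
rQ/|G_j|+O\big((\zeta_j+1/n)n^{-t}\big).
$$
Since $(d_{j+1}/d_j)^r=1-rQ/|G_j|+O(n^{-2t})$, the conditional mean of $Y_{j+1}-Y_j$ is $O((\zeta_j+1/n)n^{-t})$.

The difference $X_j-X_{j+1}$ lies in $[0,QL]$ and has conditional mean $O(|\mathcal A|n^{-t})$. Thus the martingale part of the stopped process $Y_j$ has increments $O(L/|\mathcal A|)$. As $J=O(n^t)$, its total conditional variance is also $O(L/|\mathcal A|)$. By (1), the probability that it ever moves by more than $1/\log n$ from its initial value is at most
$$
2J\exp\left(-\Omega\left(\frac{|\mathcal A|}{L\log^2n}\right)\right).
$$

There are polynomially many families of the first two kinds. There are at most $n^n$ of the third kind, and $1/p\ge n^{1/k}$. So with probability $1-o(1)$ no such deviation occurs. Then, up to and including the stopping time,
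$$
\zeta_j\le\frac1{\log n}+O(n^{-t})\sum_{i<j}(\zeta_i+1/n).
$$
The discrete Gronwall inequality gives $\zeta_j=O(1/\log n)$. In particular the process does not stop early. ∎

### Conclusion of the proof

Fix a pattern $P$. By (8), (9) and the families of the third kind, each step that is performed chooses a $P$-bad placement with conditional probability $(1+o(1))bkp^{k-1}$. Also $Jbk=(1-d+o(1))nD$. So the probability that the process performs $J$ steps without choosing a $P$-bad placement is at most
$$
\exp\big(-(1-d+o(1))\,nDp^{k-1}\big)\le\exp\big(-(1+\varepsilon)\,n\log(1/p)\big).
$$
Here we used (6) and $(1-\varepsilon/2)(1+2\varepsilon)>1+\varepsilon$.

By (7) and a union bound, some outcome satisfies Lemma 9 and chooses a $P$-bad placement for every pattern $P$. The chosen placements have disjoint shadows. Hence the images of the blocks of $\mathcal D$ form a partial $(n,k,t)_\lambda$-system without repeated blocks. Every sequencing has a segment of length $\ell$ containing one of these blocks.

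Finally, suppose that $n$ is admissible. The families of the second kind show that $G_J$ satisfies the first hypothesis of Theorem A. If an $i$-set $I$ with $i<t$ lies in $b_I$ of the blocks placed so far, then
$$
\lambda\deg_{G_J}(I)=\lambda\binom{n-i}{t-i}-b_I\binom{k-i}{t-i},
$$
so the second hypothesis holds too. Theorem A extends our system to a complete one without repeated blocks. Adding blocks cannot create an $\ell$-good sequencing, so (c) follows. ∎
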